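\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\rmlabel{\upshape({\itshape \roman*\,})}
\def\alabel{\upshape({\itshape \alph*\,})}
\let\eps=\varepsilon
\let\rho=\varrho
\let\phi=\varphi
\let\emptyset=\varnothing
\let\setminus=\smallsetminus
\def\ra{\longrightarrow}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\DeclareMathOperator{\rk}{rk}
\newcommand{\dcup}{\mathbin{\dot\cup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Monochromatic trees in graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

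\begin{abstract}
Bal and DeBiasio [\textit{Partitioning random graphs into monochromatic
components}, Electron. J. Combin.~\textbf{24} (2017), Paper 1.18] raised the
question of which minimum degree guarantees that an $r$-edge-coloured graph on
$n$ vertices can be partitioned into monochromatic trees of distinct colours.
We show that the answer is exactly $\lfloor(1-2^{-r})n\rfloor$ for all
$r\geq2$ and $n\geq 2^{40r}$.
\end{abstract}

\maketitle

\section{Introduction}

Given an integer $r\geq2$ and a graph $G=(V,E)$, let $G\ra\Pi^*_r$ denote the
statement that every colouring of $E$ with the colours $1,\dots,r$ admits trees
$T_1,\dots,T_r\subseteq G$ such that all edges of $T_i$ have colour $i$ and
\[
	V(T_1)\dcup\dots\dcup V(T_r)=V\,.
\]
A tree may be empty or consist of a single vertex. Haxell and
Kohayakawa~\cite{HK} proved that $K_n\ra\Pi^*_r$ for sufficiently large~$n$.
Bal and DeBiasio~\cite{BD} raised the problem of finding the minimum degree
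threshold for this property, which they call $\mathcal{TP}_r$, and for its
covering version, in which the trees may intersect.

They observed that for $n\geq2^r$ both thresholds are at least
$\lfloor(1-2^{-r})n\rfloor$. Indeed, split~$n$ vertices as evenly as possible
into parts indexed by $\{0,1\}^r$. Join two vertices if their indices agree in
some coordinate, and use the first such coordinate as the colour of the edge.
The minimum degree is
\[
	n-1-\lceil 2^{-r}n\rceil=\lfloor(1-2^{-r})n\rfloor-1\,.
\]
Since the $i$th coordinate is constant on every tree of colour~$i$, trees of
distinct colours always miss one of the parts.

For covers, the conjecture of Bal and DeBiasio that
$\delta(G)\geq(1-2^{-r})n$ suffices was confirmed by Gir\~ao, Letzter, and
Sahasrabudhe~\cite{GLS} for $r\leq3$, and by Buci\'c, Kor\'andi, and
Sudakov~\cite{BKS} for all~$r$. Much less is known for partitions. For $r=2$
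and large~$n$, minimum degree $3n/4$ suffices by Letzter's theorem on cycle
partitions~\cite{Le}. For $r\geq3$ the best bound in the literature appears to
be that of Bal and DeBiasio~\cite{BD}, who need a minimum degree of about
$\big(1-\frac1{\mathrm e\,r!}\big)n$. We determine the threshold exactly for
every number of colours.

\begin{theorem}\label{thm:main}
	If $r\geq2$ and $G$ is a graph on $n\geq2^{40r}$ vertices with
	$\delta(G)\geq\lfloor(1-2^{-r})n\rfloor$, then $G\ra\Pi^*_r$.
\end{theorem}

We have not optimised the constant~$40$. Even so, for large~$r$ the theorem
improves the known bound for complete graphs. Haxell and Kohayakawa needed $n$
to be larger than~$r!$, as does the refined bound $n\geq3r^2r!\ln r$
from~\cite{BD}. Their approach, which yields trees of radius at most two,
cannot give an essentially better bound (see~\cite{DKMS}).

One may also allow several trees to have the same colour. Bal and DeBiasio
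conjectured that a minimum degree of about $\frac r{r+1}n$ then suffices for a
cover by~$r$ trees, but Di~Braccio and Patel~\cite{DP} showed that the
admissible proportion of non-neighbours is exponentially small in~$r$. In
Section~\ref{sec:repeat} we show that Theorem~\ref{thm:main} determines this
proportion for partitions up to a factor of $O(\sqrt r)$.

Our proof builds on the method by which Kohayakawa, Mota, and
Schacht~\cite{KMS} partitioned two-coloured random graphs. They find a set of
\emph{joker vertices} that can serve either tree, give every vertex a
\emph{preferred colour} in which it is robustly connected to a root, distribute
the jokers at random, and override some preferences in a second stage. Related
random splittings appear in~\cite{BD,GLS}. In our setting almost all vertices
are jokers. The difficulty is that the remaining vertices may be needed as
connectors in several colours at once. We resolve these conflicts by putting
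those vertices in a random order. A dimension argument provides a root such
that, with probability greater than $1/2$, each of them can reach the root
using only jokers and its own predecessors. This probability turns out to be
just large enough for choosing the connectors disjointly.

The tools are prepared in Section~\ref{sec:prelim}. The argument just described
handles what we call \emph{non-extremal} colourings and is given in
Section~\ref{sec:nonextremal}. In Section~\ref{sec:extremal} we reduce the
\emph{extremal} colourings to the same argument, and only there is the exact
value of the minimum degree needed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $r\geq2$ is an integer, $[r]=\{1,\dots,r\}$, and $N=2^r$. For an
edge-coloured graph~$G$ we denote by $G_i$ the spanning subgraph formed by the
edges of colour~$i$, and neighbours in~$G_i$ are called \emph{$i$-neighbours}.

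Our first lemma produces disjoint sets from a random ordering. The second half
of its proof amounts to Frankl's inequality for the binomial norms of
cross-dependent families~\cite{Fr}, for which we include a direct argument.

\begin{lemma}\label{lem:order}
	Let $\Omega$ be a finite set and for every $v\in\Omega$ let $\cF_v$ be a
	family of subsets of $\Omega\setminus\{v\}$. Call $v$ \emph{early} in an
	ordering of $\Omega$ if the set of its predecessors contains no member
	of~$\cF_v$. If more than half of all orderings have no early element, then
	there are pairwise disjoint sets $S_v\in\cF_v$, $v\in\Omega$.
\end{lemma}

\begin{proof}
	Let $\Omega=\{v_1,\dots,v_m\}$ and note that no $\cF_v$ is empty. For a
	uniformly random ordering, let $q_v$ be the probability that $v$ is early and
	let $g>1/2$ be the probability that no element is early. We first show that
	\begin{equation}\label{eq:sumq}
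		\sum_{v\in\Omega}q_v\leq\frac{1-g}{g}<1\,.
	\end{equation}
	Fix $v$ and $S\subseteq\Omega\setminus\{v\}$, and condition on $S$ being the
	set of predecessors of~$v$. We can generate this distribution by taking a
	uniformly random ordering and moving the elements of~$S$, followed by~$v$, to
	the front. No element outside $S\cup\{v\}$ loses a predecessor in this
	process. So, with conditional probability at least~$g$, no element after~$v$
	is early. Summing over the sets $S$ for which $v$ is early, we see that $v$
	is the last early element with probability at least $q_vg$. These events are
	disjoint for different~$v$, and~\eqref{eq:sumq} follows.

	For an ordering $\pi$ let $\ell_v(\pi)\geq0$ be the length of the shortest
	initial segment containing a member of~$\cF_v$. Let $\ell'_v$ be the
	corresponding length for the induced ordering of $\Omega\setminus\{v\}$. Of
	the $m$ positions at which $v$ can be inserted into that ordering, exactly
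	$\ell'_v$ make it early, whence $\EE[\ell'_v]=mq_v$. Moreover,
	$\ell_v=\ell'_v+1$ if $v$ is early, and $\ell_v=\ell'_v$ otherwise. Thus
	\begin{equation}\label{eq:length}
		\EE[\ell_v]=(m+1)q_v\,.
	\end{equation}
	For $\pi=(w_1,\dots,w_m)$ and $\ell=\ell_v(\pi)$ set
	\[
		\Phi_v(\pi)=(w_{\ell+1},\dots,w_m,w_\ell,w_{\ell-1},\dots,w_1)\,.
	\]
	The shortest final segment of $\Phi_v(\pi)$ containing a member of $\cF_v$
	has length~$\ell$. Hence $\pi$ can be recovered from $\Phi_v(\pi)$, and
	$\Phi_v$ is a bijection on the set of orderings.

	Now let $\pi_0$ be uniformly random, and put
	$\pi_j=\Phi_{v_j}(\pi_{j-1})$ and $\ell_j=\ell_{v_j}(\pi_{j-1})$ for
	$j\in[m]$. Every $\pi_j$ is uniformly distributed, so~\eqref{eq:sumq}
	and~\eqref{eq:length} give $\EE[\ell_1+\dots+\ell_m]<m+1$. Fix $\pi_0$ with
	$\ell_1+\dots+\ell_m\leq m$. By induction, $\pi_j$ begins with the sequence
	obtained from $\pi_0$ by deleting its first $\ell_1+\dots+\ell_j$ entries.
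	Therefore $\pi_0$ begins with consecutive blocks of lengths
	$\ell_1,\dots,\ell_m$, the $j$th of which contains a member of~$\cF_{v_j}$.
\end{proof}

Next we set up the dimension argument. It is a variant of the linear algebra
behind Alon's theorem on set pairs~\cite{Al}, which was used for covers
in~\cite{BKS}.

A \emph{system} on a finite set $J$ is an $r$-tuple $\cP=(P_1,\dots,P_r)$ of
partitions of~$J$. The members of $P_i$ are the \emph{classes of colour~$i$},
and $C_i(y)$ is the one containing $y\in J$. Classes of different colours are
regarded as different objects even if they coincide as sets. Two elements $u$
and $y$ \emph{meet} if $C_i(u)=C_i(y)$ for some~$i$, and they have the same
\emph{type} if this holds for all~$i$. A \emph{centre} is an element that meets
every element of~$J$.

A \emph{labelling} is a map $x\colon J\to\RR^r$ whose $i$th coordinate is
constant on every class of colour~$i$. It is \emph{faithful} if different
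classes of the same colour receive different values. For $z\in\RR^r$ and
$a,b\in\RR^N$, with coordinates indexed by the subsets of $[r]$, let
\[
	\psi(z)=\Big(\prod_{i\in I}z_i\Big)_{I\subseteq[r]}
	\qquad\text{and}\qquad
	\langle a,b\rangle=\sum_{I\subseteq[r]}(-1)^{r-|I|}a_Ib_{[r]\setminus I}\,.
\]
This bilinear form is non-degenerate, it is symmetric or skew-symmetric, and
\begin{equation}\label{eq:form}
	\langle\psi(z),\psi(z')\rangle=\prod_{i=1}^r(z_i-z'_i)\,.
\end{equation}
We abbreviate $\psi(x(y))$ to $\psi_y$. For a faithful labelling, $u$ and $y$
meet if and only if $\langle\psi_u,\psi_y\rangle=0$. The \emph{rank}
$\rk_\cP(A)$ of a set $A\subseteq J$ is the maximum, over all labellings, of the
dimension of the span of $\{\psi_y\colon y\in A\}$. A non-zero minor stays
non-zero under small perturbations, so this maximum is attained by a faithful
labelling.

\begin{lemma}\label{lem:rank}
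	Every system $\cP$ on $J$ has the following properties.
	\begin{enumerate}[label=\rmlabel]
	\item\label{rk:mono} Non-empty sets have positive rank. The rank of a set
		does not increase if elements are removed from it or if classes of the
		same colour are merged.
	\item\label{rk:drop} For $i\in[r]$ let $D_i$ be empty or a class of
		colour~$i$, and let $D=D_1\cup\dots\cup D_r$. If $A\subseteq D$ and
		$y\in J\setminus D$, then $\rk_\cP(A\cup\{y\})>\rk_\cP(A)$.
	\item\label{rk:centre} If the set $Y$ of centres has rank~$\rho$, then there
		are $u_1,\dots,u_d\in J$ with $0\leq d\leq N-2\rho$ such that every element
		meeting all of $u_1,\dots,u_d$ belongs to~$Y$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Property~\ref{rk:mono} holds because the coordinate of $\psi_y$ indexed by
	$\emptyset$ equals~$1$, and because merging classes only restricts the set of
	labellings.

	For~\ref{rk:drop} take a faithful labelling attaining $\rk_\cP(A)$. Let $z_i$
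	be the value assigned to~$D_i$, or any number other than $x(y)_i$ if $D_i$ is
	empty. By~\eqref{eq:form}, the vector $\psi(z)$ is orthogonal to $\psi_u$ for
	all $u\in A$, but not to~$\psi_y$.

	For~\ref{rk:centre} take a faithful labelling attaining $\rk_\cP(Y)$, and let
	$E_Y\subseteq E_J$ be the spaces spanned by the vectors $\psi_y$ with $y\in Y$
	and with $y\in J$, respectively. They are orthogonal to each other, so
	$\dim E_J\leq N-\rho$. Hence $E_J$ is spanned by $E_Y$ together with
	$d\leq N-2\rho$ vectors $\psi_{u_1},\dots,\psi_{u_d}$. Suppose that $y$ meets
	$u_1,\dots,u_d$. As $y$ also meets every centre, $\psi_y$ is orthogonal
	to~$E_J$, which means that $y\in Y$.
\end{proof}

The last lemma of this section provides the jokers. For $n\geq2^{40r}=N^{40}$
we set
\[
	\eps=\frac1{4N^2}\,,\quad
	\eta=\frac{\eps^2}{r}\,,\quad
	L=\Big(\frac1N+\eps\Big)n\,,\quad
	K=\lceil 8rN\ln n\rceil\,,\quad
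	k=\frac{\eta^3n}{K}\,.
\]
Since $N\geq4$, we have $\eta\geq N^{-7}$, $K\leq N^4\ln n$, and
$n/(\ln n)^2\geq N^{34}$. Consequently,
\begin{equation}\label{eq:k}
	k\geq N^9\ln n\,.
\end{equation}
The degree condition in Theorem~\ref{thm:main} says precisely that
\begin{equation}\label{eq:deg}
	\text{every vertex is non-adjacent to fewer than $n/N$ other vertices.}
\end{equation}
Given a partition $V=J\dcup X$ and a system on~$J$, we call a class
\emph{large} if it has at least two vertices. Two distinct vertices of $X$ are
\emph{$i$-close} if they have at least $k$ common $i$-neighbours in~$J$.

\begin{lemma}\label{lem:structure}
	Let $G=(V,E)$ be as in Theorem~\ref{thm:main} and let $\phi\colon E\to[r]$.
	There are a partition $V=J\dcup X$, a system $\cP$ on~$J$, and a set of edges
	between $X$ and~$J$, called \emph{useful}, with the following properties.
	\begin{enumerate}[label=\rmlabel]
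	\item\label{st:size} We have $|J|>(N-\frac12)L$.
	\item\label{st:miss} Every $u\in J$ meets all but at most $L$ vertices
		of~$J$. Every $v\in X$ is joined by useful edges to all but at most $L$
		vertices of~$J$.
	\item\label{st:order} Every large class $C$ of colour $i$ has more than
		$\eta n$ vertices. For every $x\in C$ it has an ordering starting with $x$
		in which every other vertex is an $i$-neighbour of~$x$ or has at least~$k$
		earlier $i$-neighbours.
	\item\label{st:large} If $v\in X$ sends a useful edge of colour $i$ to a large
		class $C$ of colour~$i$, then $v$ has at least $k$ $i$-neighbours in~$C$.
	\item\label{st:hub} Let $y\in J$ and $i\in[r]$, and let $M_i(y)\subseteq X$ be
		the set of vertices joined to $y$ by a useful edge of colour~$i$. Then any
		two vertices of $M_i(y)$ are $i$-close, or there is a set
		$A_i(y)\subseteq X$ with $|A_i(y)|>K$ such that every $a\in A_i(y)$ is
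		$i$-close to every vertex of $M_i(y)\setminus\{a\}$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We obtain the classes by the standard device of removing sparse cuts. Start
	with $J=V$ and $P_i=\{V\}$ for all~$i$. Call an edge of colour $i$ \emph{lost}
	if its ends lie in different classes of colour~$i$. Apply the following
	operations for as long as possible.
	\begin{enumerate}[label=(\arabic*)]
	\item If a class of colour $i$ splits into non-empty sets $A$ and $A'$ with
		$e_{G_i}(A,A')\leq\eta|A||A'|$, replace it by $A$ and~$A'$.
	\item If a large class has at most $\eta n$ vertices, split it into
		singletons.
	\item If a vertex is incident with more than $\eps n$ lost edges, delete it
		from $J$ and from its classes, discarding empty classes.
	\end{enumerate}
	Every step refines a partition or deletes a vertex, so the process stops. Let
	$X=V\setminus J$ at that point. In each colour, a pair of vertices is
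	separated at most once, and a vertex is involved in the second operation at
	most once. Hence each of the first two operations creates at most
	$\eta n^2/2$ lost edges per colour in total. Every application of the third
	operation removes more than $\eps n$ of these edges. Thus
	$|X|\leq r\eta n/\eps=\eps n$, and~\ref{st:size} follows from
	$(N-\frac12)(\frac1N+\eps)<1-\eps$. Two vertices of $J$ that do not meet are
	non-adjacent or joined by a lost edge. So~\eqref{eq:deg} yields the first
	part of~\ref{st:miss}.

	For~\ref{st:order} let $C$ be a large class of colour $i$ and $x\in C$. As no
	operation applies, we have $|C|>\eta n$, and $x$ has more than $\eta(|C|-1)$
	$i$-neighbours in~$C$. We list $x$ first and these neighbours next, which
	gives more than $\eta^2n$ vertices. As long as the set $A$ of listed vertices
	differs from~$C$, we have $e_{G_i}(A,C\setminus A)>\eta|A||C\setminus A|$.
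	So some vertex of $C\setminus A$ has more than $\eta|A|>\eta^3n\geq k$
	$i$-neighbours in~$A$, and we list it next.

	It remains to choose the useful edges. For each colour $i$ we build a set
	$A_i\subseteq X$, starting from the empty set. Call $y\in J$
	\emph{$i$-saturated} if it has more than $K$ $i$-neighbours in~$A_i$. While
	some $v\in X\setminus A_i$ has more than $\eta n$ $i$-neighbours in $J$ that
	are not $i$-saturated, add $v$ to~$A_i$. Each addition increases
	\[
		\sum_{y\in J}\min\big\{K+1,|N_{G_i}(y)\cap A_i|\big\}
	\]
	by more than $\eta n$, so in the end $|A_i|\leq(K+1)/\eta$. An edge $vy$ of
	colour $i$ with $v\in X$ and $y\in J$ is declared useful unless
	\begin{enumerate}[label=\alabel]
	\item\label{dis:a} $C_i(y)$ is large and contains fewer than $k$
		$i$-neighbours of~$v$, or
	\item\label{dis:b} $v\notin A_i$ and $y$ is not $i$-saturated, or
	\item\label{dis:c} $y$ has an $i$-neighbour in $A_i\setminus\{v\}$ that is not
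		$i$-close to~$v$.
	\end{enumerate}
	There are at most $1/\eta$ large classes of colour~$i$. Hence the number of
	edges of colour $i$ at a given $v\in X$ that are excluded by these rules is at
	most
	\[
		\frac k\eta+\eta n+\frac{(K+1)k}{\eta}\leq2\eta n\,.
	\]
	Since $2r\eta\leq\eps$, the second part of~\ref{st:miss} follows
	from~\eqref{eq:deg}. Rule~\ref{dis:a} gives~\ref{st:large}.

	Finally, if $y$ is not $i$-saturated, then $M_i(y)\subseteq A_i$
	by~\ref{dis:b}, and~\ref{dis:c} gives the first alternative in~\ref{st:hub}.
	If $y$ is $i$-saturated, then~\ref{dis:c} gives the second alternative with
	$A_i(y)=N_{G_i}(y)\cap A_i$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $G=(V,E)$ be as in Theorem~\ref{thm:main} and fix a colouring
$\phi\colon E\to[r]$. We write $\phi\ra\Pi^*_r$ if there is a partition
$V=V_1\dcup\dots\dcup V_r$ such that every $G_i[V_i]$ is connected or empty.
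This is what we have to prove.

Fix $J$, $X$, $\cP$, and the useful edges given by
Lemma~\ref{lem:structure}. The vertices of $J$ are our \emph{jokers}. For
$u\in J$ let $Z(u)$ be the set of jokers that do not meet $u$ in~$\cP$. For
$v\in X$ let $Z(v)$ be the set of jokers not joined to $v$ by a useful edge.
Then
\begin{equation}\label{eq:Z}
	|J|>\big(N-\tfrac12\big)L
	\qquad\text{and}\qquad
	|Z(v)|\leq L\quad\text{for all }v\in V\,.
\end{equation}
We call a joker $y$ \emph{$i$-rich} if the first alternative in
Lemma~\ref{lem:structure}~\ref{st:hub} fails, and in that case we fix a set
$A_i(y)$ as in the second alternative.

\begin{definition}
	The colouring $\phi$ is \emph{extremal} if the system $\cP$ fixed above has no
	centre, and \emph{non-extremal} otherwise.
\end{definition}

For extremal colourings we shall create a centre by joining two classes. A
\emph{bridge} is a path $B$ with at most three vertices in some $G_j$ whose ends
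lie in two different large classes of colour~$j$. Let $\cP^B$ be the system
obtained from $\cP$ by merging these two classes. We also allow the \emph{empty
bridge}, for which $V(B)=\emptyset$ and $\cP^B=\cP$. Theorem~\ref{thm:main}
follows from Propositions~\ref{prop:nex} and~\ref{prop:ex} below.

\subsection{Non-extremal colourings}\label{sec:nonextremal}

We treat this case in a form that can be reused for extremal colourings.

\begin{proposition}[Non-extremal case]\label{prop:nex}
	If $\cP^B$ has a centre for some possibly empty bridge~$B$, then
	$\phi\ra\Pi^*_r$. In particular, this holds if $\phi$ is non-extremal.
\end{proposition}

\begin{proof}
	Unless stated otherwise, all classes in this proof are those of
	$\cP^B=(P_1,\dots,P_r)$. Let $Y$ be the set of centres of $\cP^B$ and let
	$\rho$ be its rank. Jokers that meet in $\cP$ also meet in~$\cP^B$. So
	Lemma~\ref{lem:rank}~\ref{rk:centre} and~\eqref{eq:Z} give
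	\begin{equation}\label{eq:Y}
		1\leq\rho\leq N/2
		\qquad\text{and}\qquad
		|Y|\geq|J|-(N-2\rho)L>\big(2\rho-\tfrac12\big)L\,.
	\end{equation}
	Put $W=X\setminus V(B)$. The ends of a bridge are jokers, and thus
	$|X\setminus W|\leq1$.

	In the first stage we act as if every joker could be used in all colours
	simultaneously. We select a root in $Y$ and link every vertex of $X$ to it, in
	such a way that no vertex of $X$ is needed as a connector twice. In the second
	stage we distribute the jokers at random and turn the links into trees.

	\subsection*{First stage: choosing the root and the links}
	For $i\in[r]$ let $\Gamma_i$ be the bipartite graph with vertex classes $P_i$
	and~$X$, in which $C\in P_i$ and $v\in X$ are adjacent if $v$ sends a useful
	edge of colour $i$ to~$C$. For $y\in J$, $v\in X$, and $S\subseteq W$, we say
	that $v$ is \emph{linked to $y$ through~$S$} if, for some~$i$, there is a path
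	from $C_i(y)$ to $v$ in $\Gamma_i$ whose vertices in $X\setminus\{v\}$ all
	belong to~$S$. Note that if $y\notin Z(v)$, then $v$ is linked to $y$ through
	the empty set.

	A centre $y$ \emph{fails} for an ordering of $W$ if some $v\in W$ is not linked
	to $y$ through the set of predecessors of~$v$.

	\begin{claim}\label{cl:fail}
		For every ordering of $W$ at most $(\rho-1)L$ centres fail.
	\end{claim}

	\begin{proof}
		Let $v_1,\dots,v_m$ be the ordering. For $0\leq t\leq m$ let $\Gamma^t_i$ be
		the subgraph of $\Gamma_i$ induced on $P_i\cup\{v_1,\dots,v_t\}$. Let $\cP^t$
		arise from $\cP^B$ by merging, for every~$i$, all classes that lie in the
		same component of~$\Gamma^t_i$.

		We define sets $Y=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_m$. Call $t$
		\emph{critical} if there is some $y\in Y_{t-1}$ to which $v_t$ is not linked
		through $\{v_1,\dots,v_{t-1}\}$. Set $Y_t=Y_{t-1}\setminus Z(v_t)$ if $t$ is
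		critical, and $Y_t=Y_{t-1}$ otherwise. In both cases $v_t$ is linked to every
		vertex of $Y_t$ through its predecessors. Hence no vertex of $Y_m$ fails, and
		by~\eqref{eq:Z} it suffices to show that at most $\rho-1$ indices are
		critical.

		Let $\rho_t=\rk_{\cP^t}(Y_t)$, so that $\rho_0=\rho$. By
		Lemma~\ref{lem:rank}~\ref{rk:mono},
		\begin{equation}\label{eq:chain}
			\rho_t\leq\rk_{\cP^t}(Y_{t-1})\leq\rho_{t-1}\,.
		\end{equation}
		Suppose that $t$ is critical, as witnessed by $y\in Y_{t-1}$. Let $D_i$ be the
		union of the classes in the component of $v_t$ in~$\Gamma^t_i$. This set is
		empty or a class of colour $i$ in~$\cP^t$. By the choice of $y$ we have
		$y\notin D_1\cup\dots\cup D_r$. On the other hand,
		$Y_t\subseteq D_1\cup\dots\cup D_r$, because $v_t$ sends a useful edge to every
		vertex of~$Y_t$. By Lemma~\ref{lem:rank}~\ref{rk:drop}, the first inequality
		in~\eqref{eq:chain} is therefore strict.

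		If there were at least $\rho$ critical indices, then the $\rho$th of them
		would satisfy $\rho_t=0$, that is, $Y_t=\emptyset$. This would give
		$|Y|\leq\rho L$, contrary to~\eqref{eq:Y}.
	\end{proof}

	By~\eqref{eq:Y} and Claim~\ref{cl:fail}, fewer than half of the centres fail
	for any given ordering. This is the situation for which
	Lemma~\ref{lem:order} was designed.

	\begin{claim}\label{cl:root}
		There are a centre $y\in Y$ and pairwise disjoint subsets $S_v$ $(v\in X)$ and
		$U_1,\dots,U_r$ of $W$ such that
		\begin{enumerate}[label=\alabel]
		\item every $v\in X$ is linked to $y$ through~$S_v$, and
		\item $U_i$ intersects $A_i(u)$ for every $i\in[r]$ and every $i$-rich
			joker~$u$.
		\end{enumerate}
	\end{claim}

	\begin{proof}
		If $X\setminus W=\{w\}$, let $Y'=Y\setminus Z(w)$ and $S_w=\emptyset$. Then
		$w$ is linked to every vertex of $Y'$ through~$S_w$. If $X=W$, let $Y'=Y$. In
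		either case $|Y'|>(2\rho-\frac32)L$. By Claim~\ref{cl:fail} and averaging,
		some $y\in Y'$ fails for a uniformly random ordering of $W$ with probability
		at most
		\begin{equation}\label{eq:prob}
			\frac{\rho-1}{2\rho-3/2}=\frac12-\frac1{8\rho-6}<\frac12-\frac1{4N}\,.
		\end{equation}

		Let $\Omega=W\cup\{d_1,\dots,d_r\}$, where $d_1,\dots,d_r$ are new elements.
		For $v\in W$ let $\cF_v$ consist of the subsets of $W\setminus\{v\}$ through
		which $v$ is linked to~$y$. Let $\cF_{d_i}$ consist of the subsets of $W$ that
		intersect $A_i(u)$ for every $i$-rich joker~$u$. Order $\Omega$ according to
		independent uniformly random times in $[0,1]$. The probability that some
		element of $W$ is early is bounded by~\eqref{eq:prob}. For each $i$ there are
		at most $n$ sets $A_i(u)$, and each has at least $K$ vertices in~$W$.
		Conditioning on the time $t$ of~$d_i$, we find that $d_i$ is early with
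		probability at most
		\[
			\int_0^1\min\big\{1,n\mathrm e^{-Kt}\big\}\,\mathrm dt
			\leq\frac{1+\ln n}{K}\leq\frac1{4rN}\,.
		\]
		Altogether, the probability that some element of $\Omega$ is early is less
		than $1/2$. Lemma~\ref{lem:order} now yields the sets $S_v$ for $v\in W$ and
		the sets $U_i=S_{d_i}$.
	\end{proof}

	Fix the \emph{root} $y$ and the sets from Claim~\ref{cl:root}. For every
	$v\in X$ fix a colour $c(v)$ and a path in $\Gamma_{c(v)}$ witnessing that $v$
	is linked to $y$ through~$S_v$. We call $c(v)$ the \emph{preferred colour} and
	this path the \emph{link} of~$v$.

	\subsection*{Second stage: building the trees}
	We begin with the random distribution of the jokers.

	\begin{claim}\label{cl:split}
		There are a partition $J\cup V(B)=R_1\dcup\dots\dcup R_r$ and, for every $i$
		and every large class $C\in P_i$, a non-empty set $\widehat C\subseteq R_i$
		such that the following hold.
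		\begin{enumerate}[label=\alabel]
		\item\label{sp:core} The graph $G_i[\widehat C]$ is connected. Every vertex of
			$C\setminus\widehat C$ and every neighbour of $C$ in $\Gamma_i$ has an
			$i$-neighbour in~$\widehat C$.
		\item\label{sp:close} Any two $i$-close vertices have a common $i$-neighbour
			in $R_i\cap J$.
		\end{enumerate}
	\end{claim}

	\begin{proof}
		We first consider the classes of the original system~$\cP$. At most
		$r/\eta\leq N^8$ of them are large, and each of those has more than
		$\eta n\geq k$ vertices. In view of~\eqref{eq:k}, we can pick a vertex
		$x_C\in C\setminus V(B)$ in every large class~$C$ so that these vertices are
		distinct. Order every large class $C$ as in
		Lemma~\ref{lem:structure}~\ref{st:order}, starting with~$x_C$. Put $x_C$ into
		$R_i$, where $i$ is the colour of~$C$. If $B$ is non-empty and has colour~$j$,
		put $V(B)$ into~$R_j$. So far at most $N^8+3\leq k/2$ vertices have been
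		placed. Assign all other jokers to $R_1,\dots,R_r$ independently and
		uniformly at random.

		For every $i$ we want $R_i$ to intersect each of the following sets, provided
		that the set has at least $k$ elements:
		\begin{itemize}
		\item the set of earlier $i$-neighbours of a vertex in a large class of
			colour~$i$;
		\item the set of $i$-neighbours of a vertex of $X$ in a large class of
			colour~$i$;
		\item the set of common $i$-neighbours in $J$ of two vertices of~$X$.
		\end{itemize}
		These are at most $3rn^2$ requirements. By~\eqref{eq:k}, each is violated with
		probability at most $(1-1/r)^{k/2}\leq n^{-4}$. Hence some assignment
		satisfies all of them, and in particular~\ref{sp:close}.

		For a large class $C$ of colour $i$ set $\widehat C=C\cap R_i$. Every vertex
		of $C\setminus\{x_C\}$ has an earlier $i$-neighbour in~$\widehat C$. Together
		with Lemma~\ref{lem:structure}~\ref{st:large}, this gives~\ref{sp:core} for
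		the classes of~$\cP$. Finally, if $B$ joins the classes $C$ and $C'$ of
		colour~$j$, then its ends lie in $\widehat C$ and~$\widehat{C'}$. So for the
		merged class we may take $\widehat C\cup V(B)\cup\widehat{C'}$.
	\end{proof}

	It follows that for every colour $i$,
	\begin{equation}\label{eq:walk}
		\begin{gathered}
		\text{any two vertices $s,s'\in X$ with a common neighbour in $\Gamma_i$}\\
		\text{are joined by a walk in $G_i$ whose inner vertices lie in $R_i\cup U_i$.}
		\end{gathered}
	\end{equation}
	Indeed, if the common neighbour is a large class~$C$, we pass
	through~$\widehat C$. Otherwise it is a singleton $\{u\}$, and
	$s,s'\in M_i(u)$. If $s$ and $s'$ are $i$-close, we use
	Claim~\ref{cl:split}~\ref{sp:close}. If they are not, then $u$ is $i$-rich and
	there is a vertex $h\in U_i\cap A_i(u)$. This vertex differs from $s$ and $s'$,
	since these are not $i$-close. So it is $i$-close to both, and we use
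	Claim~\ref{cl:split}~\ref{sp:close} twice.

	The sets
	\[
		O_i=R_i\cup U_i\cup\bigcup\big\{S_v\colon v\in X,\ c(v)=i\big\}\,,
		\qquad i\in[r]\,,
	\]
	are pairwise disjoint. Call the neighbours of $C_i(y)$ in $\Gamma_i$ the
	\emph{$i$-entries}. Consider $v\in X$ with $c(v)=i$. The first vertex of $X$ on
	its link is an $i$-entry. Applying~\eqref{eq:walk} along the link and
	shortening the resulting walk, we obtain a path $Q_v$ in $G_i$ from this entry
	to $v$ with
	\[
		V(Q_v)\setminus\{v\}\subseteq O_i\,.
	\]
	The path $Q_v$ may consist of $v$ alone.

	Next we define a set $H_i\subseteq O_i$ for each colour~$i$. If $C=C_i(y)$ is
	large, let $H_i=\widehat C$. If $C_i(y)=\{y\}$ and $y$ is $i$-rich, let
	$H_i=\{h_i\}$ for some $h_i\in U_i\cap A_i(y)$. Otherwise let $H_i=\emptyset$.
	We now build the sets $V_1,\dots,V_r$ in four steps.

	\smallskip
	\textit{Step 1}. Start with the pairwise disjoint sets
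	\[
		V_i=H_i\cup\bigcup\big\{V(Q_v)\setminus\{v\}\colon v\in X,\ c(v)=i\big\}
		\subseteq O_i\,.
	\]
	A vertex placed in this step stays in its set regardless of its preferred
	colour.

	\smallskip
	\textit{Step 2}. Add every $v\in X$ that has not been placed yet to~$V_{c(v)}$.
	The sets are still disjoint, they cover~$X$, and $V_i\cap J\subseteq R_i$ for
	all~$i$. Moreover, every vertex of $V_i\setminus H_i$ is connected in
	$G_i[V_i]$ to an $i$-entry, by an initial segment of one of the paths~$Q_v$.

	\smallskip
	\textit{Step 3}. We make every non-empty $G_i[V_i]$ connected. If $C_i(y)$ is
	large, there is nothing to do, since $G_i[H_i]$ is connected and every
	$i$-entry has an $i$-neighbour in~$H_i$. So let $C_i(y)=\{y\}$, in which case
	the set of $i$-entries is $M_i(y)$. If $y$ is $i$-rich, then $h_i$ is $i$-close
	to every other $i$-entry. If not, then any two $i$-entries are $i$-close. In
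	both cases it suffices to add to~$V_i$, for every pair of $i$-close vertices
	in~$V_i$, a common $i$-neighbour from $R_i\cap J$. This preserves
	$V_i\cap J\subseteq R_i$, so the sets remain disjoint.

	\smallskip
	\textit{Step 4}. Let $u$ be a joker that has not been placed yet. As $y$ is a
	centre, $u$ lies in a large class $C_i(y)$ for some~$i$. For $u\neq y$ this
	holds because $u$ meets~$y$, and for $u=y$ because $y$ meets some other joker.
	By Claim~\ref{cl:split}~\ref{sp:core}, the vertex $u$ has an $i$-neighbour in
	$H_i\subseteq V_i$, and we add $u$ to~$V_i$.

	\smallskip
	Now $V=V_1\dcup\dots\dcup V_r$ and every $G_i[V_i]$ is connected or empty, as
	required.
\end{proof}

\subsection{Extremal colourings}\label{sec:extremal}

In an extremal colouring the jokers fall into exactly~$N$ types, as in the
example from the introduction. A common neighbour of $N$ representatives will
supply the bridge.

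\begin{proposition}[Extremal case]\label{prop:ex}
	If $\phi$ is extremal, then there is a bridge $B$ such that $\cP^B$ has a
	centre. Consequently, $\phi\ra\Pi^*_r$.
\end{proposition}

\begin{proof}
	Here classes and types refer to~$\cP$. By
	Lemma~\ref{lem:rank}~\ref{rk:centre} with $\rho=0$, there are jokers
	$u_1,\dots,u_d$ with $d\leq N$ and $J=Z(u_1)\cup\dots\cup Z(u_d)$.
	From~\eqref{eq:Z} we infer that $d=N$ and that the pairwise disjoint sets
	\[
		J_a=J\setminus\bigcup_{b\neq a}Z(u_b)\subseteq Z(u_a)\,,\qquad a\in[N]\,,
	\]
	have more than $L/2$ vertices each. Choose $y_a\in J_a$ for every~$a$. Then
	\begin{equation}\label{eq:diag}
		\text{$u_a$ meets $y_b$ if and only if $a\neq b$.}
	\end{equation}
	For a faithful labelling, the matrix
	$(\langle\psi_{u_a},\psi_{y_b}\rangle)_{a,b}$ is thus diagonal and
	non-singular. Hence both $(\psi_{u_a})_a$ and $(\psi_{y_a})_a$ are bases
	of~$\RR^N$. Note that jokers with proportional vectors have the same type, as
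	one sees from the coordinates indexed by sets of size at most one.

	For $y\in J_a$, the vectors $\psi_y$ and $\psi_{y_a}$ are both orthogonal to
	the $N-1$ vectors $\psi_{u_b}$ with $b\neq a$. So all vertices of $J_a$ have
	the type of~$y_a$. Now let $u$ be any joker. Since the form is non-degenerate,
	$u$ does not meet some~$y_a$, and hence $J_a\subseteq Z(u)$. As $|Z(u)|\leq L$,
	this happens for only one index~$a$. Thus $\psi_u$ is orthogonal to all
	$\psi_{y_b}$ with $b\neq a$, and $u$ has the type of~$u_a$. Therefore only $N$
	types occur. By~\eqref{eq:diag} the types of $y_1,\dots,y_N$ are distinct, so
	every joker has one of these types. We conclude that
	\begin{equation}\label{eq:types}
		\text{all classes are large and all vertices of $Z(u_a)$ have the type of $y_a$.}
	\end{equation}

	By~\eqref{eq:deg} there is a vertex $w\in V$ that is equal or adjacent to each
	of $u_1,\dots,u_N$. For $i\in[r]$ let
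	\[
		I_i=\big\{a\in[N]\colon u_a=w\text{ or $u_a$ is an $i$-neighbour of $w$}\big\}
		\qquad\text{and}\qquad
		D_i=\bigcup_{a\in I_i}C_i(u_a)\,.
	\]
	Let $\cP'$ arise from $\cP$ by merging, for every~$i$, the classes of colour $i$
	contained in~$D_i$, and take a faithful labelling of~$\cP'$. Let $z_i$ be the
	value assigned to~$D_i$, or any number if $D_i$ is empty. Every $u_a$ lies in
	some~$D_i$, so for this labelling all the vectors $\psi_{u_a}$ are orthogonal to
	$\psi(z)\neq0$. Hence they are linearly dependent, and the matrix
	$(\langle\psi_{u_a},\psi_{y_b}\rangle)_{a,b}$ is now singular. It is still
	diagonal by~\eqref{eq:diag}. So some $u_a$ meets $y_a$ in~$\cP'$.

	This means that, for some colour~$j$, the two different classes $C=C_j(u_a)$
	and $C'=C_j(y_a)$ of $\cP$ are both contained in~$D_j$. Thus there are
	$b,b'\in I_j$ with $u_b\in C$ and $u_{b'}\in C'$. Let $B$ be the edge
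	$u_bu_{b'}$ if $w\in\{u_b,u_{b'}\}$, and the path $u_bwu_{b'}$ otherwise. Then
	$B$ is a path in~$G_j$, and by~\eqref{eq:types} it is a bridge. Moreover,
	\eqref{eq:types} gives $Z(u_a)\subseteq C'$, so $u_a$ is a centre of~$\cP^B$.
	Proposition~\ref{prop:nex} completes the proof.
\end{proof}

\section{Extension for repeated colours}\label{sec:repeat}

As in~\cite{KMS}, let $G\ra\Pi_r$ mean that every $r$-colouring of the edges of
$G$ admits a partition of the vertex set into at most $r$ monochromatic trees,
whose colours need not be distinct. Theorem~\ref{thm:main} gives a sufficient
condition for this weaker property as well. The following example shows that
little is gained by repeating colours. It adapts a hypergraph construction of
Buci\'c, Kor\'andi, and Sudakov~\cite{BKS} (see also~\cite{DP}).

\begin{proposition}\label{prop:repeat}
	Let $r\geq2$, $M=\binom r{\lfloor r/2\rfloor}$, and $n>2M$. There is a graph
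	$G$ on $n$ vertices with $\delta(G)\geq(1-1/M)n-M-1$ for which $G\ra\Pi_r$ does
	not hold.
\end{proposition}

\begin{proof}
	Put $a_0=\lfloor r/2\rfloor$ and $a_1=\lceil r/2\rceil$, and let
	\[
		Q=\big\{(I,\xi)\colon\xi\in\{0,1\},\ I\subseteq[r-1],\ |I|=a_\xi\big\}\,.
	\]
	Then $|Q|=M$. For $q=(I,\xi)\in Q$ let $z(q)\in\{0,1\}^{r-1}$ be equal to
	$1-\xi$ on $I$ and to $\xi$ elsewhere. For distinct $q=(I,\xi)$ and
	$q'=(I',\xi')$ there is some $i\in I$ with $z(q')_i=\xi$. Indeed, we can take
	$i\in I\setminus I'$ if $\xi=\xi'$. If $\xi\neq\xi'$, then $|I|+|I'|=r$ and we
	can take $i\in I\cap I'$.

	The vertex set of $G$ consists of~$Q$, a vertex~$y_0$, and disjoint sets $Y_q$
	($q\in Q$) whose sizes are as equal as possible. All vertices outside $Q$ form
	a clique of colour~$r$. For distinct $q,q'\in Q$ we join $q$ to all of $Y_{q'}$
	in a colour $i$ as above. There are no further edges. Since $|Y_q|\leq n/M$ for
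	all~$q$, the minimum degree is as claimed.

	A monochromatic tree that intersects $Q$ does not contain~$y_0$. Moreover, for
	every such tree there is a pair $(i,\xi)$ such that all its vertices in $Q$ are
	of the form $(I,\xi)$ with $i\in I$. At least $r-a_\xi$ elements are needed to
	intersect all subsets of $[r-1]$ of size~$a_\xi$. Hence covering $Q$ takes at
	least $(r-a_0)+(r-a_1)=r$ trees, and one more is needed for~$y_0$.
\end{proof}

Let $\gamma_r$ be the supremum of all $\gamma$ such that $G\ra\Pi_r$ holds for
every sufficiently large graph $G$ with $\delta(G)\geq(1-\gamma)|V(G)|$.
Theorem~\ref{thm:main} and Proposition~\ref{prop:repeat} show that
\[
	2^{-r}\leq\gamma_r\leq\binom r{\lfloor r/2\rfloor}^{-1}=O\big(\sqrt r\,2^{-r}\big)\,.
\]
It is known that $\gamma_2=1/3$ (see~\cite{BD,GLS}). We leave open whether
$\gamma_r=O(2^{-r})$.

\end{document}
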